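# Bootstrapping All Symmetric Norms of High Dimensional U-Statistics: The Optimal Range of Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Zhang, Zhou and Liu test a $q$-dimensional parameter with the $\ell_p$-norm of the $s$ largest studentized $U$-statistics. They justify the Gaussian multiplier bootstrap when $s^2\log q=O(n^\delta)$ for some $\delta<1/7$ and the $s$-sparse eigenvalues of the covariance matrix are bounded below. We show that their bootstrap is valid for $s$ up to $n$. If the bootstrap statistic is studentized again, or the multipliers are random signs, it is valid for $s$ up to $n^2$. Both ranges are optimal up to a power of $\log(qn)$. The correlation matrix is arbitrary, and the approximation holds simultaneously for all symmetric norms of the $s$ largest coordinates. Consequently, the data-adaptive test may combine polynomially many norms.

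**Keywords:** high dimensional tests, $U$-statistics, multiplier bootstrap, symmetric norms, Gaussian correlation inequality.

## 1. Introduction

A test that aggregates the $s$ largest of many marginal statistics works best when $s$ is close to the number of signals. That number may well exceed the sample size, whereas bootstrap theory under general dependence confines $s$ to a small power of it. This paper determines, up to logarithms, how large $s$ can be.

### 1.1. General setup

We observe two independent i.i.d. samples of sizes $n_1,n_2$, pooled as $O_1,\dots,O_n$. Let $\Phi$ be a symmetric kernel of order $m$ with values in $\mathbb R^q$. Let $\hat u_\gamma$ be its $U$-statistic in sample $\gamma$, and let $u_\gamma=\mathbb E\hat u_\gamma$. The null hypothesis is $u_1=u_2$. For the one-sample problem, delete every term with $\gamma=2$.

For an observation $i$ in sample $\gamma$, let $\hat u_{(i)}$ be the average of $\Phi$ over the $m$-subsets of that sample which contain $i$. Define

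$$
\hat Y_i=\pm\frac m{n_\gamma}(\hat u_{(i)}-\hat u_\gamma),\qquad
W=\frac{(\hat u_1-u_1)-(\hat u_2-u_2)}{(\sum_i\hat Y_i^2)^{1/2}},
$$

with the plus sign for $\gamma=1$. Operations on vectors are coordinatewise, and a ratio with zero denominator is zero. Under the null hypothesis, $W$ is the jackknife-studentized vector of [20].

Write $x_{(1)}\ge\dots\ge x_{(q)}$ for the ordered absolute coordinates of $x$.

**Definition 1.1.** The class $\mathcal N_s$ consists of the norms $N$ on $\mathbb R^q$ that depend only on $x_{(1)},\dots,x_{(s)}$ and are scaled so that $N(1,\dots,1)=1$.

### 1.2. Special cases and applications

Up to scaling, $\mathcal N_s$ contains the $(k,p)$-norms $(\sum_{j\le k}x_{(j)}^p)^{1/p}$ of [20] for all $k\le s$ and $1\le p\le\infty$. It also contains ordered weighted sums and Orlicz norms of the $s$ largest coordinates. The class $\mathcal N_q$ contains every norm invariant under permutations and sign changes.

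Weighted suprema of members of $\mathcal N_s$ are again members, up to scaling. A bound that is uniform over $\mathcal N_s$ therefore controls the *joint* distribution function of all these statistics.

### 1.3. Background and existing work

Theorem 3.1 of [20] covers one $(s,p)$-norm, with $s$ below $n^{1/14}$. It rests on polytope approximation and on the central limit theorems of Chernozhukov, Chetverikov and Kato [5, 6]. See Chen [3] for maxima of $U$-statistics.

For rectangles, sharp or nearly sharp bounds under arbitrary covariance are now available [7, 13, 19], including for self-normalized sums [4]. The ball of the $(s,1)$-norm has up to $(2q)^s$ facets. Under a sparse eigenvalue condition, the polyhedral corollary of [7] gives the error $s^2/\sqrt n$ for it, and hence the range $s\ll n^{1/4}$, up to logarithms.

Ding et al. [8] study functions of the largest coordinates. Giessing and Fan [11] treat the full $\ell_p$-norms. For $p=2$ and identity covariance, their condition is $q=o(n^{1/3})$.

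More is known for quadratic statistics. Fang and Koike [9] reach $q=o(n)$ for centered Euclidean balls and unstudentized sums. Ma, Feng and Wang [14] obtain limit laws for the $(s,2)$-norm of $t$-statistics under restrictions on the correlations. For sums of squared $t$-statistics, a bias is known to matter when $q$ is of order $n^2$ [10].

### 1.4. Our contributions

- We extend the range of the bootstrap of [20] to $s\ll n$, and prove the range $s\ll n^2$ for its studentized version. Examples show that neither exponent can be raised.
- The bounds are uniform over $\mathcal N_s$ and need no condition on the correlations.
- We prove an anti-concentration inequality at scale $s^{-1/2}$ for every norm in $\mathcal N_s$ and every Gaussian correlation matrix.
- For the combined test, we remove the density assumption (A)″ of [20] and let the number of norms grow.

### 1.5. Notation and paper organization

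Put $L=\log(qn)$. The constants $c,C>0$ depend only on $m$ and on the constant $b$ of Section 3.1. Section 2 describes the tests, Section 3 states the results, and Section 4 discusses what remains open. The appendices contain the proofs.

## 2. Methodology

### 2.1. Individual tests

Let $e_1,\dots,e_n$ be i.i.d. standard normal or Rademacher variables, independent of the data. Write $\mathbb P_e$ for probability given the data. Set

$$
W^\circ=\frac{\sum_ie_i\hat Y_i}{(\sum_i\hat Y_i^2)^{1/2}},\qquad
W^*=\frac{\sum_ie_i\hat Y_i}{(\sum_ie_i^2\hat Y_i^2)^{1/2}} .
$$

With normal multipliers, $W^\circ$ is the bootstrap vector of [20]. The vector $W^*$ follows the classical bootstrap-$t$ principle [12]. For Rademacher multipliers the two coincide. Let $W^b$ denote either one. An individual test compares $N(W)$ with a conditional quantile of $N(W^b)$.

### 2.2. Data-adaptive combined test

Given $N_1,\dots,N_M\in\mathcal N_s$, define

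$$
\hat p(x)=\min_{l\le M}\mathbb P_e\{N_l(W^b)>N_l(x)\},\qquad
\hat P=\mathbb P_e\{\hat p(W^b)\le\hat p(W)\}.
$$

The test rejects when $\hat P\le\alpha$. This is the minimum $P$-value test of [20] without Monte Carlo error. The case $M=1$ is an individual test.

## 3. Theoretical properties

### 3.1. Assumptions

Let $h_\gamma(o)$ be the conditional mean of $\Phi-u_\gamma$ in sample $\gamma$, given that one argument equals $o$. Let $\Sigma_\gamma$ be its covariance matrix. For some $b>0$, we assume the following.

- **(B)** $n_\gamma\ge\max(bn,m)$ for each sample.
- **(E)** $\mathbb E\exp(b|\Phi_j-u_{\gamma j}|)\le2$ for each sample and each $j$.
- **(M)** $\max_\gamma(\Sigma_\gamma)_{jj}\ge b$ for each $j$.

These conditions follow from those of [20]. Let $R=(\rho_{jk})$ be the correlation matrix of $\sum_\gamma\Sigma_\gamma/n_\gamma$, which may be singular. Let $Z$ be centered Gaussian with covariance $R$, and put $F_N(t)=\mathbb P\{N(Z)\le t\}$.

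### 3.2. Theoretical properties of the individual statistics

Define

$$
d_s(Y)=\sup_{N\in\mathcal N_s}\sup_t|\mathbb P\{N(Y)\le t\}-F_N(t)|.
$$

Here and in the definition of $d^\varepsilon$ below, $\mathbb P_e$ replaces $\mathbb P$ for a bootstrap vector.

**Theorem 3.1.** *Under (B), (E) and (M), for all $1\le s\le q$,*

$$
d_s(W)+\mathbb E\,d_s(W^*)\le CL\Big(\frac s{n^2}\Big)^{c},\qquad
\mathbb E\,d_s(W^\circ)\le CL\Big(\frac sn\Big)^{c}.
$$

Thus the conclusion of [20, Theorem 3.1] holds whenever $sL^{C}=o(n)$, for a sufficiently large $C$. For $W^*$ it holds whenever $sL^{C}=o(n^2)$.

We deduce Theorem 3.1 from an approximation that needs no sparsity. Let $d^\varepsilon(Y)$ be the least $\delta\ge0$ such that

$$
F_N(t-\varepsilon)-\delta\le\mathbb P\{N(Y)\le t\}\le F_N(t+\varepsilon)+\delta
\qquad\text{for all }N\in\mathcal N_q,\ t\in\mathbb R .
$$

**Theorem 3.2.** *Under the same assumptions, the following hold for $1/n\le\varepsilon\le1$.*

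*(a) $d^\varepsilon(W)+\mathbb E\,d^\varepsilon(W^*)\le CL(n\varepsilon)^{-c}$.*

*(b) $F_N(t)-F_N(t-\varepsilon)\le CL(s\varepsilon^2)^c$ for all $N\in\mathcal N_s$ and all $t$.*

The proof is in Appendix B. We outline it here.

**Step (i).** Every symmetric norm is a monotone convex function of the sums $T_k(x)=x_{(1)}+\dots+x_{(k)}$. A Fourier argument reduces these sums to a few smooth statistics. We couple the latter by Slepian–Stein interpolation [5, 17], with an error proportional to a random local scale. Studentization and the evenness of the statistics make the terms of order $n^{-1/2}$ small on that scale.

**Step (ii).** We show that the local scale is not much larger than the Gaussian fluctuation of $T_k$. The tools are Royen's correlation inequality [18] and a lower deviation bound for convex functions, in the spirit of Paouris and Valettas [15].

**Step (iii).** Moving every $T_k$ by a small fraction of its fluctuation hardly changes the probability of a ball. This follows from the correlation inequality and log-concavity.

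### 3.3. Theoretical properties of the combined test

**Corollary 3.3.** *Put $\Delta=d_s(W)+\mathbb E\,d_s(W^b)$. Under the null hypothesis,*

$$
\sup_{0<\alpha<1}|\mathbb P(\hat P\le\alpha)-\alpha|\le C\sqrt{M\Delta}.
$$

For example, suppose $L=n^{o(1)}$ and $s\le n^{2-\epsilon}$. The test based on $W^*$ may then combine $n^{c\epsilon/2}$ norms. This allows fine geometric grids in both $k$ and $p$.

### 3.4. Optimality

**Proposition 3.4.** *Consider one sample of standard normal vectors in $\mathbb R^q$, with $\Phi(x)=x$ and $L=n^{o(1)}$. Let $N=T_s/s$.*

*(a) Suppose $s/n\to\infty$ and the multipliers are normal. The Kolmogorov distance between the law of $N(W)$ and the conditional law of $N(W^\circ)$ is at least $1/2-o(1)$.*

*(b) Suppose $s/n^2\to\infty$. The distance between the laws of $N(W)$ and $N(Z)$ tends to one. For Rademacher multipliers, the distance between the law of $N(W)$ and the conditional law of $N(W^*)$ tends to one in probability.*

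## 4. Summary and discussion

Under arbitrary dependence, the critical sparsity is $n$ for the original bootstrap and $n^2$ for the bootstrap with random signs. Our bounds fall short of sharpness in two respects: we determine neither the best power of $L$ nor the best rate exponent $c$. In particular, when $s$ is small and $\log q$ is a sizeable power of $n$, the bounds of [7, 20] can apply where ours does not.

## Appendix A. Useful lemmas

We may assume that $n$ exceeds a large constant. Write $Z_j=\langle v_j,\xi\rangle$, where $\xi$ is standard normal and $\langle v_j,v_k\rangle=\rho_{jk}$. With $\bar\lambda=4\sqrt L$, we have $\mathbb P(\|Z\|_\infty>\bar\lambda)\le n^{-7}$. We use three known facts.

- **(G1)** [16] If $g(x,u)$ is jointly convex, then $u\mapsto\mathbb P\{g(Z,u)\le0\}$ is log-concave.
- **(G2)** [18] If $A,B$ are closed, convex and symmetric about the origin, then $\mathbb P(Z\in A\cap B)\ge\mathbb P(Z\in A)\mathbb P(Z\in B)$.
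- **(G3)** [1] The law of $\xi$ conditioned on a convex set satisfies $\operatorname{Var}f\le\mathbb E|\nabla f|^2$. As a standard consequence, $(\mathbb E|f-\mathbb Ef|^p)^{1/p}\le Cp$ if $f$ is 1-Lipschitz on that set.

The next three lemmas are proved in Appendix E.

**Lemma A.1.** *(a) If $g$ is convex, $\ell>0$ and $\mathbb P\{t-\ell\le g(Z)\le t\}\ge\alpha$, then*
$$\mathbb E\exp\{\alpha(t-g(Z))/(4\ell)\}\le3.$$
*Hence $\mathbb P\{g(Z)\le t-u\}\ge e^{-CL}$ forces $u\le C'L\ell/\alpha$.*

*(b) For $N\in\mathcal N_q$ and $t,\ell>0$, we have $F_N(t)\le4t$ and $F_N(t)-F_N(t-\ell)\le q\ell/t$.*

Let $\omega_1,\dots,\omega_n$ be independent, and let $\mathbb E_i$ integrate out $\omega_i$. The variables below may also depend on further independent randomness. The next lemma is a discrete form of the variance bound for Skorokhod integrals.

**Lemma A.2.** *If $\mathbb E_i\zeta_i=0$ and $\zeta_i^{(l)}$ does not depend on $\omega_l$, then*

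$$
\mathbb E\Big(\sum_i\zeta_i\Big)^2\le\sum_i\mathbb E\zeta_i^2+\sum_{i\ne l}\mathbb E(\zeta_i-\zeta_i^{(l)})^2 .
$$

A kernel is *canonical* if it has mean zero in each argument.

**Lemma A.3.** *For canonical kernels bounded by one and $p\ge2$, the sum $\sum_{i_1<\dots<i_d}g_{i_1\dots i_d}(\omega_{i_1},\dots,\omega_{i_d})$ has $p$th absolute moment at most $(p\sqrt n)^{dp}$.*

## Appendix B. Proof of main results

### B.1. Reductions and two key lemmas

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O((qn)^{-k})$ for every fixed $k$.

Truncate each $\Phi_j-u_{\gamma j}$ at $L^2$ and recenter it. Truncate the multipliers at $L$ and rescale them to variance one. By (E), these changes move $W$, $W^*$, $W^\circ$ and a suitably coupled $Z$ by at most $n^{-2}$ in the maximum norm, w.o.p. We work with the truncated variables from now on.

A bound $\min(1,CL^Cx^c)$ implies a bound $C'Lx^{c'}$. We therefore need not track powers of $L$.

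For $x,d\in\mathbb R^q$, define

$$
G_\lambda(x)=\sum_j(|x_j|-\lambda)_+,\qquad
\|d\|_R=\Big(\sum_{j,k}\rho_{jk}^2|d_jd_k|\Big)^{1/2}=\Big\|\sum_j|d_j|v_jv_j^\top\Big\|_{\rm HS}.
$$

The norm $\|\cdot\|_R$ is nondecreasing in each $|d_j|$. Let $\nu_\lambda(x)$ be the size of $\{j:|x_j|>\lambda\}$, and let $\sigma_\lambda(x)$ be the $R$-norm of the indicator of this set. Then $\sigma_\lambda\ge\sqrt{\nu_\lambda}$. Also,

$$
T_k(x)=\min_{\lambda\ge0}\{G_\lambda(x)+k\lambda\},\quad\text{with the minimum attained at }\lambda=x_{(k)}. \tag{B.1}
$$

Call $x'$ *$(r,\theta)$-close* to $x$ if, for all $k\le q$ and $\lambda\ge0$,

$$
|T_k(x')-T_k(x)|\le rk,\qquad
|G_\lambda(x')-G_\lambda(x)|\le r^2\{1+\sigma_{\lambda-r}(x)+\theta\nu_{\lambda-r}(x)\}. \tag{B.2}
$$

**Lemma B.1.** *There is $C_1$ such that the following hold whenever $r\le L^{-C_1}$, $\theta\le1$ and $n\theta\ge r^{-C_1}$.*

*(a) There is a coupling in which $W$ is $(r,\theta)$-close to $Z$ with probability at least $1-r$. The same holds for $W^*$, with $Z$ independent of the data.*

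*(b) There are at most $\exp(r^{-C_1})$ disjoint sets, called cells, whose union contains $Z$ with probability at least $1-r$. Any two points of a cell are $(r,0)$-close.*

Now fix $N\in\mathcal N_q$ and $t$ with $F_N(t)\ge\delta$, where $n^{-1/4}\le\delta\le L^{-3}$. Let $\mu$ be the law of $Z$ given $N(Z)\le t$. Put

$$
\bar T_k=\mathbb E_\mu T_k,\qquad\tau_k=\mathbb E_\mu|T_k-\bar T_k| .
$$

**Lemma B.2.** *There is $C_2$ such that $\tau_k\ge\delta^{C_2}\sqrt k$ for all $k$. Moreover, there is a set $A'$ with $\mu(A')\ge1-\delta$ and the following property. If $x\in A'$, $r\le\delta^{C_2}$, $\theta\ge0$, and $x'$ is $(r,\theta)$-close to $x$, then*

$$
|T_k(x')-T_k(x)|\le\delta^{-C_2}r(\tau_k+\theta k)\qquad\text{for all }k.
$$

Both lemmas are proved in Appendix C.

### B.2. Proof of Theorem 3.2

For $N\in\mathcal N_s$, let
$$\bar N(z)=\sup_y\sum_k(y_{(k)}-y_{(k+1)})z_k,\qquad y_{(q+1)}=0,$$
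where $y$ ranges over the points of the dual unit ball with at most $s$ nonzero coordinates. Summation by parts gives $N(x)=\bar N(T(x))$, where $T=(T_k)_{k\le q}$. The function $\bar N$ is convex, nondecreasing and positively homogeneous, and it depends only on $z_1,\dots,z_s$. Since $\|y\|_1\le1$, adding $\theta k$ to each $z_k$ raises $\bar N$ by at most $\theta$.

**Lemma B.3.** *There is $C_3$ with the following property. In the setting of Lemma B.2, suppose that $\delta\ge n^{-1/C_3}$, $t'\le t$ and $F_N(2t'-t)\ge\delta$. Then, for $u=\delta^{C_3}$,*

$$
\mathbb P\{\bar N(T(Z)-u\tau)\le t'\}-\mathbb P\{\bar N(T(Z)+u\tau)\le t'\}\le\delta .
$$

*Proof.* The distribution function $H$ of $T_k$ under $\mu$ is continuous, and it is log-concave by (G1). Jensen's inequality gives $\log H(\bar T_k)\ge\mathbb E_\mu\log H(T_k)=-1$. If $H(\bar T_k-\tau_k/8)\le e^{-2}$, log-concavity would give

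$$
\tau_k/2=\int_{-\infty}^{\bar T_k}H\le(1+e^{-2})\tau_k/8,
$$

which is false. Hence $\mu(T_k\le\bar T_k-\tau_k/8)>e^{-2}$.

Apply Lemma B.1(b) with $r=\delta^{C_1+C_2+2}$. Discard the cells of probability below $r\exp(-r^{-C_1})$, and let $A''$ be the part of $A'$ in the remaining cells. For each $k$,
$$\mu(A''\cap\{T_k\le\bar T_k-\tau_k/8\})\ge0.1.$$
Sampling from $\mu$ and a union bound yield at most $CL$ points $x^i\in A''$ such that $\min_iT_k(x^i)\le\bar T_k-\tau_k/8$ for every $k$.

Each set $\{x:T(x)\le T(x^i)+\tau/16\}$ is symmetric and convex. By Lemma B.2 it contains the cell of $x^i$. Intersecting these sets and using (G2), we obtain

$$
\mathbb P\{T(Z)\le\bar T-\tau/16\}\ge\exp(-\delta^{-C}).
$$

Let $\pi(v,w)=\mathbb P\{\bar N(T(Z)+v\tau)\le w\}$, which is jointly log-concave. Jensen's inequality gives $\bar N(\bar T)\le t$, so $\pi(1/16,t)\ge\exp(-\delta^{-C})$. Since $\pi(0,2t'-t)\ge\delta$, it follows that $\pi(1/32,t')\ge\exp(-\delta^{-C'})$. Concavity in $v$ now gives

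$$
\pi(-u,t')-\pi(u,t')\le\log\pi(-u,t')-\log\pi(u,t')\le64u\delta^{-C'}.
$$

This is at most $\delta$ when $C_3$ is large. ∎

*Proof of (a).* Put $\theta=\varepsilon$ and $\delta=(n\theta)^{-c}$, with $c$ small. We may assume $\delta\le L^{-3}$. Take $r=\delta^{C_1+C_2+C_3}$, so that Lemma B.1 applies.

Let $Y$ be any random vector that is $(r,\theta)$-close to $Z$ outside an event of probability $\pi_0$. We show that $d^\theta(Y)\le\pi_0+CL\delta$. This proves (a) for $W$. For $W^*$, apply it conditionally on the data and take expectations.

If $F_N(t)\ge\delta$, Lemma B.2 and Lemma B.3 with $t'=t$ give

$$
\mathbb P\{N(Y)\le t+\theta\}\ge\mathbb P\{\bar N(T(Z)+u\tau)\le t\}-\delta-\pi_0\ge F_N(t)-2\delta-\pi_0.
$$

For the opposite bound we may assume $F_N(t)\ge2\delta$. Choose $t_*$ with $F_N(t_*)=\delta$, and put $t_i=t_*+2^i(t-t_*)$. Lemma A.1(b) gives $t-t_*\ge\delta^2/(4q)$. Hence $t_i>\bar\lambda$ after at most $CL$ steps. Recall that $N(Z)\le\|Z\|_\infty$.

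Apply Lemmas B.2 and B.3 to the ball of radius $t_i$, with $t'=t_{i-1}$. Suppose that the coupling succeeds, $Z\in A'$, $N(Y)\le t-\theta$ and $t_{i-1}<N(Z)\le t_i$. Then
$$\bar N(T(Z)-u\tau)\le t_{i-1}<N(Z),$$
an event of probability at most $\delta$. Summing over $i$ gives $\mathbb P\{N(Y)\le t-\theta\}\le F_N(t)+\pi_0+CL\delta$.

*Proof of (b).* Put $\delta=(s\varepsilon^2)^c$. We may assume $\delta\le L^{-3}$ and $F_N(t)\ge\delta$, so that $t\ge\delta/4$. If $\|Z\|_\infty\le\bar\lambda$, the lower bound on $\tau_k$ gives $u\tau_k\ge\delta^Cs^{-1/2}T_k(Z)$ for $k\le s$. Therefore
$$\bar N(T(Z)+u\tau)\ge(1+\delta^Cs^{-1/2})N(Z).$$
For small $c$, the right side exceeds $t$ whenever $N(Z)>t-\varepsilon$. Lemma B.3 with $t'=t$ gives $F_N(t)-F_N(t-\varepsilon)\le2\delta$. ∎

### B.3. Proof of Theorem 3.1

We may assume $s\le n^2$. The first bound follows from Theorem 3.2 with $\varepsilon=n^{-1/2}s^{-1/4}$. Lemma C.1 below shows that $\|W^\circ-W^*\|_\infty\le L^Cn^{-1/2}$ w.o.p. The second bound follows with $\varepsilon=L^Cn^{-1/2}$, and is trivial if this exceeds one. ∎

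### B.4. Proof of Corollary 3.3

Let $p_0(x)=\min_l\{1-F_{N_l}(N_l(x))\}$. Since $p_0(Z)$ is a minimum of $M$ uniform variables, its distribution function $H$ is $M$-Lipschitz. For $0<v<1$, the set $\{p_0\ge v\}$ is a ball of a norm in $\mathcal N_s$. Thus $H(p_0(W))$ is within Kolmogorov distance $d_s(W)$ of the uniform law.

We have $\sup_x|\hat p(x)-p_0(x)|\le d_s(W^b)$, and so
$$|\hat P-H(p_0(W))|\le(2M+1)d_s(W^b).$$
Markov's inequality completes the proof. ∎

### B.5. Proof of Proposition 3.4

The norm $N$ is $s^{-1/2}$-Lipschitz. Hence $N(Z)=\mu_0+O_P(s^{-1/2})$, where $\mu_0=\mathbb EN(Z)\ge\sqrt{2/\pi}$.

(a) Theorem 3.2(a) with $\varepsilon=n^{-3/4}$ gives $N(W)=\mu_0\{1+o_P(n^{-1/2})\}$. Given the data, $N(W^\circ)$ is $\|e\|_2$ times an independent variable, and $\log\|e\|_2$ has density at most $C\sqrt n$. So some interval has probability $1-o(1)$ for $N(W)$ and $o(1)$ for $N(W^\circ)$.

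(b) Let $\zeta_j>0$ be i.i.d. with variance $O(1/n)$, independent of a vector $x$ with $\|x\|_\infty\le L$. Restricting to the $s$ largest coordinates of $x$ gives

$$
N(\zeta x)\ge N(x)\,\mathbb E\zeta_1-O_P(L/\sqrt{ns}),
$$

and the error is $o_P(1/n)$.

We have $W_j=Z_j\sqrt n/\chi_j$, where the $\chi_j$ are independent chi variables with $n-1$ degrees of freedom, independent of $Z$. Since $\mathbb E(\sqrt n/\chi_j)=1+5/(4n)+O(n^{-2})$,
$$N(W)\ge\mu_0\{1+5/(4n)-o_P(1/n)\}.$$

Given Rademacher multipliers with average $\bar e$, the vector $W^*$ has the law of $\|e-\bar e\|_2\,\Theta$. Here $\|e-\bar e\|_2\le\sqrt n$, and the $\Theta_j$ are independent copies of a coordinate of a uniform unit vector in $\mathbb R^{n-1}$. For independent $\chi$, the vector $\chi\Theta$ is standard normal. Since $\mathbb E(\chi_j/\sqrt n)=1-3/(4n)+O(n^{-2})$, we get
$$N(W^*)\le\mu_0\{1+3/(4n)+o_P(1/n)\}.$$
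The threshold $\mu_0(1+1/n)$ separates $N(W)$ from both $N(Z)$ and $N(W^*)$. ∎

## Appendix C. Proof of lemmas in Appendix B

### C.1. Proof of Lemma B.1

Let $\kappa^2$ be the diagonal of $m^2\sum_\gamma\Sigma_\gamma/n_\gamma$, and put $X_i^0=\pm\sqrt n\,m\,h_\gamma(O_i)/(n_\gamma\kappa)$. We treat two cases together, writing $W$ for either statistic.

- For the sample statistic, $\omega_i=O_i$, $X_i=X_i^0$, and $\mathcal D$ is the trivial $\sigma$-field.
- For $W^*$, $\omega_i=(O_i,e_i)$, $X_i=e_iX_i^0$, and $\mathcal D$ is generated by the data.

In both cases $\|X_i\|_\infty\le L^C$, $n^{-1}\sum_i\operatorname{Cov}X_i=R$ and $\operatorname{Cov}X_i\preceq CR$. Moreover, $X_i$ has mean zero given $\mathcal D$ and $(\omega_l)_{l\ne i}$. Put

$$
S=n^{-1/2}\sum_iX_i,\qquad V=\max\Big\{\tfrac12,\ n^{-1}\sum_iX_i^2\Big\},\qquad U=S/\sqrt V .
$$

On quantities built from these, a superscript $(i)$ or $(il)$ means that the indicated $X$'s are replaced by zero. Write $O_L(a)$ for a quantity bounded by $L^Ca$ w.o.p. Fix $p=2\lceil L^2\rceil$. With this $p$, Lemma A.3 shows that canonical sums of order $d$ with kernels bounded by $L^C$ are $O_L(n^{d/2})$.

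**Lemma C.1.** *We have $W^\circ-W^*=O_L(n^{-1/2})$. In both cases,*

$$
W=U+n^{-1/2}\{Q-\tfrac12\mathbf c\,(S^2+1)\}+O_L(n^{-1}),\qquad
Q=n^{-1}\sum_{i<l}\tilde g_{il}(\omega_i,\omega_l).
$$

*Here $\mathbf c$ is deterministic and the kernels $\tilde g_{il}=\tilde g_{li}$ are canonical. The vectors $\mathbf c$, $\tilde g_{il}$ and $\sum_{l\ne i}\mathbb E(\tilde g_{il}X_l\mid\omega_i)$ are bounded by $L^C$.*

**Conventions.** Here and in Sections D.2 and D.3, $\lesssim$ hides a factor $r^{-C}$, with $C$ independent of $C_1$. Put $\eta=(n\theta)^{-1/2}$. We choose $C_1$ last. Thus each power of $L$ that occurs is at most $1/r$, and a quantity $\lesssim\eta$ is below any prescribed power of $r$.

Write $\zeta=O_*(a)$ if $|\zeta|\lesssim a$ w.o.p. For $k=1,2$, write $\zeta=O_k(a)$ if $(\mathbb E|\zeta|^k)^{1/k}\lesssim a$. The variables to which we apply this notation are bounded by $(qn)^C$, so exceptional events do not affect these moments.

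**Smooth statistics.** Let $\|d\|_\theta=\|d\|_R+\theta\|d\|_1$. The Cauchy–Schwarz inequality gives

$$
\|d\|_1\le\frac{\|d\|_\theta}\theta,\qquad
\sum_{j,k}(|\rho_{jk}|+\theta)|d_jd_k|\le\frac{\|d\|_\theta^2}\theta,\qquad
\sum_{j,k}|\rho_{jk}|(|\rho_{jk}|+\theta)|d_jd_k|\le\|d\|_\theta^2. \tag{C.1}
$$

For $-1\le\lambda\le2/r$, define

$$
w_\lambda(x)=\frac1q+\log(1+e^{(x-\lambda)/r^3})+\log(1+e^{(-x-\lambda)/r^3}),\qquad
\varsigma_\lambda(x)=\|w_\lambda(x)\|_\theta .
$$

The function $\varsigma_\lambda$ is even, convex and at least $q^{-1/2}$. Moving $x$ or $\lambda$ by $r^3$ changes $w_\lambda$ by a bounded factor. Derivatives of $w_\lambda$ are $\lesssim w_\lambda$. Hence the partial derivatives of $\log\varsigma_\lambda$ and $\log\|w_\lambda\|_1$ of orders one to three have absolute sums $\lesssim1$.

Fix an even kernel $\varphi$ whose Fourier transform is a Gevrey cutoff, equal to one on $[-\frac12,\frac12]$ and zero outside $[-1,1]$. We choose it so that $|\varphi^{(d)}(x)|\le C_de^{-c\sqrt{|x|}}$. Put $\varphi_\Omega(x)=\Omega\varphi(\Omega x)$ and $\Omega_0=r^{-20}$.

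For real $\lambda$, let $\psi_\lambda$ be the convolution of $(x-\lambda)_++(-x-\lambda)_+$ with $\varphi_{\Omega_0}$, and set $\Psi_\lambda(x)=\sum_j\psi_\lambda(x_j)$. The function $\psi_\lambda$ is even.

Call a function *admissible* if it and its first three derivatives are $\lesssim w_\lambda$ in absolute value. The functions $\psi_\lambda',\psi_\lambda'',\psi_\lambda'''$ are admissible. Indeed, $w_\lambda\ge c$ on $\{|x|\ge\lambda-r^3\}$, and elsewhere the derivatives in question are at most $1/q$.

**Lemma C.2.** *Let $y=aS+\bar aZ$, where $a=\sin\vartheta$, $\bar a=\cos\vartheta$, $0\le\vartheta\le\pi/2$, and $Z$ is independent of the $\omega_i$. Let $\psi$ be admissible, let $|c_j|\lesssim1$ be deterministic, and write $\varsigma=\varsigma_\lambda(y)$.*

*(i) If $\psi$ is odd, then $\sum_jc_j\psi(y_j)/\varsigma=O_*(\theta^{-1/2})$ and $|\sum_jc_j\psi(y_j)v_j|/\varsigma=O_*(1)$.*

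*(ii) $\sum_jc_j\{S_j\psi(y_j)-a\psi'(y_j)\}/\varsigma=O_2(\theta^{-1/2})$.*

*(iii) If $\psi$ is odd, then $\sum_j\psi(y_j)Q_j/\varsigma=O_2(\theta^{-1/2})$.*

By (C.1), these bounds persist when one or two summands are left out of $S$.

**Lemma C.3.** *With probability at least $1-r^2$, the point $x=W$ satisfies*

$$
\|x\|_\infty\le1/r,\qquad|G_\lambda(x)-\Psi_\lambda(x)|\le r^8\varsigma_\lambda(x)\quad(0\le\lambda\le1/r). \tag{C.2}
$$

*The same holds for $x=Z$, even with $\theta=0$.*

Lemmas C.1–C.3 are proved in Appendix D. We now prove Lemma B.1 in three steps.

**Step (i): a finite profile determines closeness.** Let $\Lambda=r^{20}\mathbb Z\cap[-1,2/r]$. The *profile* $\Pi(x)$ has the coordinates

$$
\Psi_\lambda(x),\qquad\log\varsigma_\lambda(x),\qquad\log\|w_\lambda(x)\|_1\qquad(\lambda\in\Lambda).
$$

There are $\lesssim1$ of them. The *unit* $\upsilon_\alpha(x)$ of coordinate $\alpha$ is $\varsigma_\lambda(x)$ for the first type and one for the other two.

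We claim that $x'$ is $(r,\theta)$-close to $x$ if both satisfy (C.2) and their profiles differ by at most $Cr^8$ units in each coordinate.

The function $\lambda\mapsto\Psi_\lambda$ has linear growth and spectrum in $[-\Omega_0,\Omega_0]$. Poisson summation gives

$$
\Psi_\lambda=\sum_{\lambda'\in r^{20}\mathbb Z}\Omega_0^{-1}\varphi_{4\Omega_0}(\lambda-\lambda')\Psi_{\lambda'}.
$$

The coefficients have bounded absolute sum. For $0\le\lambda\le1/r$, the terms with $|\lambda-\lambda'|>r^3$ contribute at most $r^3$. Thus
$$|G_\lambda(x')-G_\lambda(x)|\le Cr^8\varsigma_\lambda(x)+2r^3.$$
Since $\varsigma_\lambda\le Cr^{-4}(1+\sigma_{\lambda-r}+\theta\nu_{\lambda-r})$ at $x$, the second part of (B.2) follows. For $\lambda>1/r$ both functions $G_\lambda$ vanish.

For $\lambda\ge r/4$ we have $G_\lambda\le r^3\|w_\lambda\|_1\le G_{\lambda-r/4}+2r^3$. Choose $\lambda\in\Lambda$ between $x_{(k)}+r/4$ and $x_{(k)}+r/3$. By (B.1),

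$$
T_k(x')\le e^{Cr^8}\{G_{x_{(k)}}(x)+2r^3\}+k\lambda\le T_k(x)+rk.
$$

Exchanging $x$ and $x'$ completes the claim.

Part (b) follows. Take $\theta=0$, and partition the points satisfying (C.2) by rounding each profile coordinate to precision $r^8q^{-1/2}$. Each coordinate takes at most $(qn)^C$ rounded values.

**Step (ii): comparison of profiles.** Let $f$ be a function of the profile, which may depend measurably on $\mathcal D$. Assume that its partial derivatives satisfy

$$
|f_{\alpha_1\dots\alpha_d}|\lesssim(\upsilon_{\alpha_1}\cdots\upsilon_{\alpha_d})^{-1}\qquad(d\le3), \tag{C.3}
$$

where the units are read from the logarithmic coordinates. We prove that

$$
|\mathbb Ef(\Pi(U))-\mathbb Ef(\Pi(Z))|\lesssim\eta. \tag{C.4}
$$

Put $x=aU+\bar aZ$, $y=aS+\bar aZ$ and $\tilde X_i=X_i/\sqrt V$. Let $B_{\alpha\beta}=\nabla\Pi_\alpha(x)^\top R\nabla\Pi_\beta(x)$. Gaussian integration by parts gives

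$$
\frac d{d\vartheta}\mathbb Ef(\Pi(x))
=\bar a\,\mathbb E\sum_\alpha f_\alpha\,n^{-1/2}\sum_iD\Pi_\alpha(x)[\tilde X_i]
-a\bar a\,\mathbb E\Big\{\sum_\alpha f_\alpha\langle\nabla^2\Pi_\alpha,R\rangle+\sum_{\alpha,\beta}f_{\alpha\beta}B_{\alpha\beta}\Big\}. \tag{C.5}
$$

Define $A_{\alpha i}=D\Pi_\alpha(x^{(i)})[X_i/\sqrt{V^{(i)}}]$. We establish four estimates. In the first three, the $O$-terms are measured in the unit $\upsilon_\alpha(x)$. In the last, the unit is $\upsilon_\alpha(x)\upsilon_\beta(x)$.

1. $A_{\alpha i}=O_2(1)$ and $A_{\alpha i}=O_*(\theta^{-1/2})$.
2. $\Pi_\alpha(x)-\Pi_\alpha(x^{(i)})=an^{-1/2}A_{\alpha i}+O_2(\theta^{-1/2}/n)$.
3. $D\Pi_\alpha(x)[\tilde X_i]=A_{\alpha i}+an^{-1/2}D^2\Pi_\alpha(x)[\tilde X_i,\tilde X_i]+O_2(\theta^{-1/2}/n)$.
4. $n^{-1}\sum_iA_{\alpha i}A_{\beta i}=B_{\alpha\beta}+O_1(\eta)$.

We use $V=1+O_*(n^{-1/2})$ and $x-y=O_*(n^{-1/2})$, together with

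$$
x-x^{(i)}=\frac{aX_i}{\sqrt{nV^{(i)}}}-\frac{aS^{(i)}X_i^2}{2n}+O_*(n^{-3/2}),\qquad
\tilde X_i=\frac{X_i}{\sqrt{V^{(i)}}}-\frac{X_i^3}{2n}+O_*(n^{-3/2}).
$$

For logarithmic coordinates, estimates 1–3 follow directly from the derivative bounds. We check them for $\Pi_\alpha=\Psi_\lambda$.

Put $\tilde A_{\alpha i}=D\Pi_\alpha(y^{(i)})[X_i]/\upsilon_\alpha(y^{(i)})$. The vector $X_i$ is independent of $y^{(i)}$. Conditioning on one or the other and applying Lemma C.2(i) gives $\tilde A_{\alpha i}=O_*(\theta^{-1/2})$ and $\tilde A_{\alpha i}=O_2(1)$.

The coefficient of $X_{ij}$ in $A_{\alpha i}$ is independent of $X_i$, and it differs from $\psi_\lambda'(y_j^{(i)})$ by $O_*(n^{-1/2})w_\lambda(y_j^{(i)})$. By (C.1), the difference $A_{\alpha i}/\upsilon_\alpha(x)-\tilde A_{\alpha i}$ is both $O_2(\eta)$ and $O_*(\eta\theta^{-1/2})$. This proves estimate 1.

By Taylor's formula, the remainders in estimates 2 and 3 are

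$$
\frac a{2n}\sum_jX_{ij}^2\big(a\psi_\lambda''-S_j^{(i)}\psi_\lambda'\big)
\qquad\text{and}\qquad
-\frac1{2n}\sum_jX_{ij}^3\big(\psi_\lambda'+aS_j^{(i)}\psi_\lambda''+a^2\psi_\lambda'''\big),
$$

up to $O_*(n^{-3/2}/\theta)$ units. All derivatives here are evaluated at $y_j^{(i)}$. Condition on $X_i$. Lemma C.2(ii) bounds the first sum. In the second sum, it allows us to replace $S_j^{(i)}\psi_\lambda''$ by $a\psi_\lambda'''$. Only odd functions then remain, and Lemma C.2(i) applies.

For estimate 4, we may replace the normalized $A$'s by the $\tilde A$'s. Define $\tilde A_{\alpha i}^{(l)}$ with $y^{(il)}$ in place of $y^{(i)}$. For deterministic $d$ and $i\ne l$, the covariance bound gives $\mathbb E(\sum_jd_jX_{ij}X_{lj})^2\le C\|d\|_R^2$. Taylor's formula therefore yields

$$
\tilde A_{\alpha i}-\tilde A_{\alpha i}^{(l)}=O_2(n^{-1/2})+O_*(\eta^2).
$$

Pair the first error with the $O_*$ bound on $\tilde A$, and the second with the $O_2$ bound. It follows that $\tilde A_{\alpha i}\tilde A_{\beta i}$ changes by $O_2(\eta)$ when $l$ is left out. The product itself is $O_2(\theta^{-1/2})$. Lemma A.2 gives

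$$
n^{-1}\sum_i(1-\mathbb E_i)\tilde A_{\alpha i}\tilde A_{\beta i}=O_2(\eta).
$$

The vector $\sum_j\partial_j\Pi_\alpha v_j/\upsilon_\alpha$ is $O_*(1)$ at $y^{(i)}$. By (C.1), it changes by $O_*(\eta)$ between $y^{(i)}$ and $x$. Since $n^{-1}\sum_i\operatorname{Cov}X_i=R$ and $\operatorname{Cov}X_i\preceq CR$, estimate 4 follows.

Now insert estimate 3 into (C.5). Its remainder contributes $\lesssim\eta$. Its middle term contributes $a\bar a\,\mathbb Ef_\alpha\langle\nabla^2\Pi_\alpha,\hat R\rangle$, where $\hat R=n^{-1}\sum_i\tilde X_i\tilde X_i^\top$. The Hessian of $\Psi_\lambda$ is diagonal, and $\hat R$ has unit diagonal w.o.p. So for these coordinates the term cancels its counterpart in (C.5). For logarithmic coordinates it cancels up to $\lesssim n^{-1/2}$, because $\hat R-R=O_*(n^{-1/2})$ entrywise.

Finally, $\mathbb E f_\alpha(\Pi(x^{(i)}))A_{\alpha i}=0$ by conditional centering. Subtract this and expand $f_\alpha$ about $\Pi(x)$ using estimate 2. Triple products of normalized $A$'s are $O_1(\theta^{-1/2})$ by estimate 1. We obtain

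$$
\Big|n^{-1/2}\sum_i\mathbb Ef_\alpha A_{\alpha i}-a\sum_\beta\mathbb Ef_{\alpha\beta}\,n^{-1}\sum_iA_{\alpha i}A_{\beta i}\Big|\lesssim\eta .
$$

By estimate 4, the derivative (C.5) is $\lesssim\eta$ in absolute value. This proves (C.4).

**Step (iii): the coupling.** Perturb a profile with independent noise variables that have a fixed smooth density supported in $[-1,1]$. First add $r^8$ times a noise variable to each logarithmic coordinate. Then add $r^8\tilde\varsigma_\lambda$ times a noise variable to $\Psi_\lambda$, where $\log\tilde\varsigma_\lambda$ is the perturbed value of $\log\varsigma_\lambda$.

Take any set of profiles, possibly depending on $\mathcal D$. The probability that the perturbed profile lies in it satisfies (C.3) as a function of the original profile, as one sees by differentiating the density. By (C.4), the conditional laws of the perturbed profiles of $U$ and $Z$ given $\mathcal D$ have expected total variation distance $\lesssim\eta$.

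Couple these laws maximally given $\mathcal D$, and draw $Z$ from its law given its perturbed profile. Then $Z$ is independent of $\mathcal D$. With probability at least $1-r^2$, the profiles of $U$ and $Z$ differ by at most $Cr^8$ units.

It remains to pass from $U$ to $W$. The logarithmic coordinates change by $O_*(n^{-1/2})$. By Lemma C.1,

$$
\frac{\Psi_\lambda(W)-\Psi_\lambda(U)}{\varsigma_\lambda(S)}
=\frac{\sum_j\psi_\lambda'(S_j)\{Q_j-\frac12\mathbf c_j(S_j^2+1)\}}{\sqrt n\,\varsigma_\lambda(S)}+O_*(\eta^2).
$$

After a smooth even cutoff at $1/r$, the function $\psi_\lambda'(x)(x^2+1)$ is odd and admissible. Lemma C.2(i) and (iii) show that the display is $O_2(\eta)$. Markov's inequality, a union bound over $\Lambda$, Lemma C.3 and Step (i) prove part (a). ∎

### C.2. Proof of Lemma B.2

The next lemma describes $Z$ on an event where $T_k(Z)$ is concentrated. It is proved in Appendix D.

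**Lemma C.4.** *There is $C_4$ with the following property. Let $1/n\le\alpha\le1/L$ and $I=[t-\ell,t]$, where $0<\ell\le\alpha^{C_4}k$. There is a deterministic $\lambda$ such that, outside an event of probability $8\alpha$, the relation $T_k(Z)\in I$ implies*

$$
Z_{(k)}\ge\lambda+\alpha^2,\qquad\sigma_\lambda(Z)\le\alpha^{-C_4}\ell,\qquad\nu_\lambda(Z)\le\alpha^{-C_4}k. \tag{C.6}
$$

Take $\alpha=\delta^4$ and $I_k=[\bar T_k-\delta^{-3}\tau_k,\bar T_k+\delta^{-3}\tau_k]$. If $|I_k|>\alpha^{C_4}k$, then $k\le\delta^{-C}\tau_k$. Both claims of Lemma B.2 hold for such $k$, by the first part of (B.2).

For every other $k$, Markov's inequality and Lemma C.4 show that (C.6) holds with $\mu$-probability at least $1-9\delta^3$. On that event, $\sqrt k\le\sigma_\lambda\le\delta^{-C}\tau_k$. This proves the first claim.

Divide these indices into $O(L^2)$ classes according to the dyadic sizes of $k$ and $\tau_k$. Let $A'$ be the set where $\|x\|_\infty\le\bar\lambda$ and (C.6) holds for the largest index of each class. Then $\mu(A')\ge1-\delta$.

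Fix $x\in A'$ and an index $k$ in some class, and let $\lambda$ belong to the largest index of that class. Then $x_{(k)}\ge\lambda+2r$. For $v\ge v_0=(\lambda+r)_+$, closeness gives

$$
|G_v(x')-G_v(x)|\le E:=r^2\delta^{-C}(\tau_k+\theta k).
$$

By (B.1), $T_k(x')\le T_k(x)+E$. The convex function $v\mapsto G_v(x')+kv$ is at least $T_k(x)-E$ on $[v_0,\infty)$. If $v_0>0$, its secant slope on $[v_0,x_{(k)}]$ is at most $2E/r$. Hence it is at least $T_k(x)-E-2E\bar\lambda/r$ on $[0,v_0]$. This proves the second claim. ∎

## Appendix D. Proofs of lemmas in Appendix C

### D.1. Proof of Lemma C.1

For $i,l$ in the same sample $\gamma$, put $\pi_{il}=n/n_\gamma$. Let $g_{il}$ be the second Hoeffding projection of $\Phi$ at $(O_i,O_l)$, multiplied by
$$\pm\frac{n^{3/2}m(m-1)}{\kappa\,n_\gamma(n_\gamma-1)}.$$
Set both quantities to zero for indices in different samples.

By the Hoeffding decomposition and Lemma A.3, the numerator of the sample statistic divided by $\kappa$ is
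$$n^{-1/2}\sum_iX_i^0+n^{-3/2}\sum_{i<l}g_{il}+O_L(n^{-1}).$$
The same decomposition, with $O_i$ held fixed, gives

$$
\sqrt n\,\hat Y_i/\kappa=X_i^0+n^{-1}\sum_{l\ne i}(g_{il}-\pi_{il}X_l^0)+O_L(n^{-1}).
$$

Put $g_l=n^{-1}\sum_{i\ne l}\mathbb E(X_i^0g_{il}\mid O_l)$. Square the last display and average over $i$, with weights $e_i^2$ in the bootstrap case. The cross term is $2n^{-1}\sum_lg_l$ plus $n^{-2}$ times a canonical sum of order two. Thus in both cases the squared denominator divided by $\kappa^2$ is
$$V+2n^{-1}\sum_lg_l+O_L(n^{-1})=1+O_L(n^{-1/2}).$$

The bootstrap numerator has the same expansion as the sample numerator, with $X_i^0$ replaced by $X_i$ and $g_{il}$ replaced by

$$
e_i(g_{il}-\pi_{il}X_l^0)+e_l(g_{il}-\pi_{il}X_i^0).
$$

Its remainder is $O_L(n^{-1})$ by Lemma A.3, applied given the data. The first assertion of the lemma follows.

In the bootstrap case, let $g_{il}$ now denote this new canonical kernel. Since $\mathbb Ee_i=0$ and $\mathbb Ee_i^2=1$, we still have $g_l=n^{-1}\sum_{i\ne l}\mathbb E(X_ig_{il}\mid\omega_l)$. In both cases,

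$$
W=U+n^{-1/2}\Big\{n^{-1}\sum_{i<l}g_{il}-S\,n^{-1/2}\sum_lg_l\Big\}+O_L(n^{-1}).
$$

Set $\mathbf c=n^{-1}\sum_l\mathbb Eg_lX_l$ and $\tilde g_{il}=g_{il}-X_ig_l-X_lg_i+\mathbf cX_iX_l$. The expression in braces equals $Q-\frac12\mathbf c(S^2+1)+O_L(n^{-1/2})$. Finally,

$$
\sum_{l\ne i}\mathbb E(\tilde g_{il}X_l\mid\omega_i)=X_i\,\mathbb Eg_iX_i+(g_i-\mathbf cX_i)\,\mathbb EX_i^2,
$$

which is bounded by $L^C$. ∎

### D.2. Proof of Lemma C.2

*Part (i).* Put $\tilde v_j=(v_j,\sqrt\theta)$ and
$$\Gamma(x)=\sum_jc_j\psi(x_j)\tilde v_j/\varsigma_\lambda(x),\qquad f=(1+|\Gamma|^2)^{p/2}.$$
By Markov's inequality, it suffices to prove $\{\mathbb Ef(y)\}^{1/p}\lesssim1$.

First let $y=Z$, and condition on the symmetric convex set $\{\varsigma_\lambda\le M\}$. The numerator of $\Gamma$ is odd, so its conditional mean is zero. By (C.1), its Jacobian in $\xi$ has Hilbert–Schmidt norm $\lesssim M$ on this set. By (G3), its conditional $p$th moment norm is $\lesssim M$. Sum over the $O(L)$ dyadic values of $M$ between $q^{-1/2}$ and $(qn)^3$. The remaining event has probability at most $e^{-qn}$, and $|\Gamma|\lesssim\theta^{-1/2}$ everywhere. This settles $\vartheta=0$.

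Let $X_i'$ be an independent copy of $X_i$. Gaussian integration by parts and Taylor expansion about $y^{(i)}$ give

$$
\Big|\frac d{d\vartheta}\mathbb Ef(y)\Big|\le n^{-3/2}\sum_i\mathbb E\sup\big\{|D^3f[X_i,X_i,X_i]|+|D^3f[X_i,X_i',X_i']|\big\},
$$

where the supremum is over the segment from $y^{(i)}$ to $y$.

By (C.1), the first three derivatives of $\Gamma$ in these directions are $\lesssim\theta^{-1/2}$. Hence $\Gamma$, $D\Gamma[X_i]$ and $D\Gamma[X_i']$ vary by $\lesssim\eta$ along the segment, and $f$ varies by a bounded factor. Apply the bound $\theta^{-1/2}$ to the highest derivative in each term of the chain rule. The supremum is then

$$
\lesssim\theta^{-1/2}f\cdot\Big(1+\frac{|D\Gamma[X_i]|^2+|D\Gamma[X_i']|^2}{1+|\Gamma|^2}\Big),
$$

evaluated at $y^{(i)}$. The last inequality in (C.1) gives $\mathbb E_i|D\Gamma[X_i]|^2\lesssim1+|\Gamma|^2$ there. Thus $|\frac d{d\vartheta}\mathbb Ef(y)|\lesssim\eta\,\mathbb Ef(y)$, and Grönwall's inequality proves (i).

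*Parts (ii) and (iii).* Call a random vector $K$ *good* if $\|K\|_\infty=O_*(1)$ and $\sum_j\psi(y_j)K_j/\varsigma_\lambda(y)=O_2(\theta^{-1/2})$. By (C.1), this property is unchanged if $y^{(i)}$ or $y^{(il)}$ replaces $y$.

Suppose that $\mathbb E_iK_i=0$ and that $K_i^{(l)}$ does not depend on $\omega_l$. Suppose also that all $K_i$ and $\sqrt n(K_i-K_i^{(l)})$, for $l\ne i$, are good. We claim that

$$
\frac1{\varsigma_\lambda(y)}\sum_j\Big\{\psi(y_j)\,n^{-1/2}\sum_iK_{ij}-a\psi'(y_j)\,n^{-1}\sum_iX_{ij}K_{ij}\Big\}=O_2(\theta^{-1/2}). \tag{D.1}
$$

Put $\zeta_i=\sum_j\psi(y_j^{(i)})K_{ij}/\varsigma_\lambda(y^{(i)})$. Then $\mathbb E_i\zeta_i=0$ and $\zeta_i=O_2(\theta^{-1/2})$. By Taylor's formula, the left side of (D.1) equals $n^{-1/2}\sum_i\zeta_i+O_2(\theta^{-1/2})$.

Define $\zeta_i^{(l)}$ using $K_i^{(l)}$ and $y^{(il)}$. Changing $K_i$ costs $O_2(\eta)$ by assumption. Changing the denominator also costs $O_2(\eta)$. Changing the argument of $\psi$ costs

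$$
\frac a{\sqrt n\,\varsigma_\lambda(y^{(il)})}\sum_j\psi'(y_j^{(il)})K_{ij}^{(l)}X_{lj}+O_*(\eta^2).
$$

This is $O_2(\eta)$ by (C.1), since $X_l$ is independent of its coefficients. Lemma A.2 now proves (D.1).

The vectors $K_i=(c_jX_{ij})_j$ are good by (C.1) and independence from $y^{(i)}$. Since $V=1+O_*(n^{-1/2})$, (D.1) gives (ii).

For (iii), we use (D.1) twice. First fix $i$ and a value $o$ of $\omega_i$. Take $K_l=\tilde g_{il}(o,\omega_l)$ for $l\ne i$, and $K_i=0$. These vectors are good by (i), applied given $\omega_l$. Lemma C.1 gives $n^{-1}\sum_lX_lK_l=O_*(n^{-1/2})$. By (D.1), $n^{-1/2}\sum_lK_l$ is good, uniformly in $o$. Passing to $y^{(i)}$ and integrating over $o$ shows that
$$K_i'=n^{-1/2}\sum_{l\ne i}\tilde g_{il}(\omega_i,\omega_l)$$
is good.

Now apply (D.1) to the $K_i'$. Leaving out $l$ changes $\sqrt nK_i'$ by $\tilde g_{il}$, which is good by (i), applied given $(\omega_i,\omega_l)$. Lemmas C.1 and A.3 give $n^{-1}\sum_iX_iK_i'=O_*(n^{-1/2})$. Hence $n^{-1/2}\sum_iK_i'=2Q$ is good, which is (iii). ∎

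### D.3. Proof of Lemma C.3

Let $\varrho_\Omega=x_+-x_+*\varphi_\Omega$. This function is $C$-Lipschitz and bounded by $C\Omega^{-1}e^{-c\sqrt{\Omega|x|}}$. Its Fourier transform is $\{\hat\varphi(z/\Omega)-1\}/z^2$. For $\lambda\ge0$,

$$
G_\lambda(x)-\Psi_\lambda(x)=\sum_j\{\varrho_{\Omega_0}(x_j-\lambda)+\varrho_{\Omega_0}(-x_j-\lambda)\}.
$$

For a finite positive measure $\pi$ and $\Omega\ge\Omega_0$, we have the Esseen-type inequality

$$
\sup_\lambda\Big|\int\varrho_{\Omega_0}(x-\lambda)\,d\pi\Big|
\le C\int_{\Omega_0/2\le|z|\le\Omega}\frac{|\hat\pi(z)|}{z^2}\,dz+C\pi(\mathbb R)\frac{\Omega_0}{\Omega^2}. \tag{D.2}
$$

To see this, apply Fourier inversion to $\varrho_{\Omega_0}-\varrho_\Omega$. The Fejér kernel shows that an interval of length $1/\Omega$ has mass at most $C\Omega^{-1}\int_{-\Omega}^\Omega|\hat\pi|$. So $\varrho_\Omega$ contributes at most $C\Omega^{-2}\int_{-\Omega}^\Omega|\hat\pi|$, which is covered by the right side.

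Take $\Omega=r^2\sqrt n$. By Lemma C.1, $W=\bar W+O_L(n^{-1})$, where $\bar W=S+n^{-1/2}P$ and
$$P=Q-\tfrac12\mathbf c(S^2+1)-\tfrac12S\,n^{-1/2}\sum_i(X_i^2-\mathbb EX_i^2).$$
Each $P_j$ is a sum of $O(n^2)$ terms, each bounded by $L^C$ and involving at most two observations. Also, $(\mathbb E|P_j|^p)^{1/p}\le L^C$.

Choose a block of $\lceil r^{20}n_\gamma\rceil$ observations from each sample. Let $\mathcal F$ be generated by the other $\omega_i$, and let $S'$ be their contribution to $S$. Then $\|W-S'\|_\infty\le r^3$ w.o.p.

Suppose that $|\rho_{jk}|\le\frac12$ and $\Omega_0/2\le|z|\le\Omega$. We claim that

$$
\mathbb E\big|\mathbb E(e^{\mathrm iz(\bar W_j-\bar W_k)}\mid\mathcal F)\big|\le q^{-2}. \tag{D.3}
$$

Expand $\exp\{\mathrm iz(P_j-P_k)/\sqrt n\}$ to order $p-1$. The remainder has expected absolute value at most $1/p!$. The polynomial part is a sum of terms involving at most $2p$ observations each, whose maximum norms sum to at most $e^{CL^3}$.

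For each term, condition also on its observations. The rest of the block contributes variance at least $r^{20}/2$ to $S_j-S_k$. Each of its summands, multiplied by $z$, is bounded by one. Its characteristic function therefore has modulus at most $\exp(-z^2r^{20}/6)\le\exp(-r^{-20}/24)$. This proves (D.3).

Cover $[0,1/r]$ by $O(r^{-4})$ intervals $[\lambda_0,\lambda_0+r^3]$. For one of them, let $J=\{j:|S_j'|>\lambda_0-2r^3\}$, which is $\mathcal F$-measurable. W.o.p., the following hold for all $\lambda$ in the interval:

- the indices outside $J$ contribute at most $r^{20}/q$ to $|G_\lambda(W)-\Psi_\lambda(W)|$;
- $\|1_J\|_R+\theta|J|\le C\varsigma_\lambda(W)$.

If $J$ is nonempty, let $\pi=\sum_{j\in J}\delta_{\bar W_j}$. At most $4\|1_J\|_R^2$ pairs in $J$ have $|\rho_{jk}|>\frac12$. By (D.3), $|\hat\pi(z)|^2/\|1_J\|_R^2$ has expectation at most 5, where we set it to zero for empty $J$. Hence the integral in (D.2) is at most $r^9\|1_J\|_R$, except with probability $Cr^{11}$.

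The last term of (D.2) and the replacement of $\bar W$ by $W$ together cost at most $C|J|r^{-24}/n\le r^9\theta|J|$. A union bound over the intervals proves (C.2).

For $Z$, replace the block by an independent Gaussian component with covariance $r^{20}R$. Then (D.3) holds for all $|z|\ge\Omega_0/2$. Letting $\Omega\to\infty$ in (D.2) removes the term $\theta|J|$. ∎

### D.4. Proof of Lemma C.4

In this proof, $\lesssim$ hides a factor $\alpha^{-C}$. We may assume $\mathbb P\{T_k(Z)\in I\}>8\alpha$. Lemma A.1(b) then gives $t\ge\alpha k/4$ and $\ell/k\ge\alpha^2/(4q)$. Put

$$
h=\alpha^2,\qquad\epsilon=h/(2\bar\lambda),\qquad H(x,u)=G_u(x)+ku,\qquad
E=\{T_k(Z)\in I,\ \|Z\|_\infty\le\bar\lambda\}.
$$

The function $H$ is jointly convex.

**Step (i): the $k$th order statistic is nearly constant on $E$.** Since $Z_{(k)}$ has no atoms, we can choose $0\le\lambda_-\le\lambda_+\le\bar\lambda$ with

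$$
\mathbb P(E,\ Z_{(k)}\le\lambda_-)=\mathbb P(E,\ Z_{(k)}\ge\lambda_+)=\alpha .
$$

The sets $\{x:\min_{0\le u\le\lambda_-}H\le t\}$ and $\{x:\min_{u\ge\lambda_+}H\le t\}$ are symmetric and convex, and each has probability at least $\alpha$. By (G2) and convexity in $u$, both inequalities $H(Z,\lambda_\pm)\le t$ hold together with probability at least $\alpha^2$.

Suppose $\lambda_+-\lambda_->h$, and let $\lambda_0$ be the midpoint. Let $Z'$ be an independent copy of $Z$. If $\|Z'\|_\infty\le\bar\lambda$, convexity in each coordinate gives

$$
H(Z+\epsilon Z',\lambda_0)+H(Z-\epsilon Z',\lambda_0)\le H(Z,\lambda_-)+H(Z,\lambda_+).
$$

By (B.1), $\mathbb P\{\sqrt{1+\epsilon^2}\,T_k(Z)\le t\}\ge\alpha^2/4$. Lemma A.1(a) gives $t\epsilon^2\lesssim\ell$, and so $k\lesssim\ell$. This is impossible for large $C_4$. Hence $\lambda_+-\lambda_-\le h$.

**Step (ii): a quadratic statistic is concentrated.** Let $\chi(0)=0$ and $\chi'(u)=\min\{u_+/(2\bar\lambda),1\}$. Put $\Xi(x)=\sum_j\chi(|x_j|-\lambda_+)$, a convex function, and let $E_1=E\cap\{Z_{(k)}\le\lambda_+\}$. Choose quantiles $c_-\le c_+$ such that

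$$
\mathbb P(E_1,\Xi\le c_-)\ge\alpha,\qquad\mathbb P(E_1,\Xi\ge c_+)\ge\alpha,\qquad\mathbb P(E_1,\Xi\notin[c_-,c_+])\le2\alpha .
$$

On $E_1$, round $Z_{(k)}$ upward in a grid of $[0,\lambda_+]$ with mesh at most $\ell/k$. This raises $H$ by at most $\ell$, and the grid has at most $e^{CL}$ points. So for some fixed $u\le\lambda_+$,

$$
\mathbb P\{H(Z,u)-\Xi(Z)\le t+\ell-c_+\}\ge e^{-CL}.
$$

Both $\Xi$ and $H(\cdot,u)-\Xi$ are sums of nondecreasing functions of the $|x_j|$. Their negative exponentials are therefore mixtures of indicators of symmetric boxes. With $\beta=\alpha/(4\ell)$, (G2) gives

$$
\mathbb Ee^{-\beta T_k}\ge\mathbb Ee^{-\beta H}\ge\mathbb Ee^{-\beta\Xi}\;\mathbb Ee^{-\beta(H-\Xi)}
\ge e^{-CL}e^{-\beta(t+\ell-c_++c_-)}.
$$

Lemma A.1(a) bounds the left side by $3e^{-\beta t}$. Thus $c_+-c_-\lesssim\ell$.

**Step (iii): the Hessian of this statistic is small.** Let

$$
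E_2=\{x:\ \Xi(x)\in[c_-,c_+],\ \|x\|_\infty\le\bar\lambda,\ \sigma_{\lambda_++3h}(x)>M\}.
$$

We show that $\mathbb P(Z\in E_2)>\alpha$ forces $M\lesssim\ell$.

Let $Y=\sqrt{1-\epsilon^2}\,Z'$ and $J=\{j:\lambda_++2h<|Y_j|\le\bar\lambda+h\}$. Put
$$B=\sum_{j\in J}v_jv_j^\top,\qquad D=B/(2\|B\|_{\rm HS}),$$
with $D=0$ if $J$ is empty. For further independent standard normal vectors $\xi_1,\xi_2$, define

$$
Z_j^0=Y_j+\epsilon\langle v_j,(\mathrm{Id}-D)^{1/2}\xi_1\rangle,\qquad
Z_j^\pm=Z_j^0\pm\epsilon\langle v_j,D^{1/2}\xi_2\rangle .
$$

Both $Z^\pm$ have the law of $Z$. Given $Y$, their standard normal noise vectors have cross-covariance $\mathrm{Id}-2D\succeq0$. They can thus be realized as conditionally i.i.d., and so both lie in $E_2$ with probability at least $\alpha^2$.

Outside an event of probability $2n^{-7}$, both noise terms in the display have maximum norm at most $h/2$. If in addition $Z^\pm\in E_2$, then $\|B\|_{\rm HS}>M$. Moreover, for $j\in J$, the three values $Z_j^0,Z_j^\pm$ lie in one interval on which $\chi(|\cdot|-\lambda_+)$ has second derivative $1/(2\bar\lambda)$. Using convexity for the other coordinates,

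$$
\Xi(Z^+)+\Xi(Z^-)-2\Xi(Z^0)\ge\frac{\epsilon^2}{2\bar\lambda}\,\xi_2^\top D^{1/2}BD^{1/2}\xi_2 .
$$

Given $Y$, this quadratic form has mean $\|B\|_{\rm HS}/2$. A nonzero positive semidefinite Gaussian quadratic form is below $v$ times its mean with probability at most $C\sqrt v$. Indeed, after diagonalization, the squares below $2v$ must then carry half the total weight, and Markov's inequality applies. Therefore

$$
\mathbb P\{\Xi(Z^0)\le c_+-c\alpha^4\epsilon^2M/\bar\lambda\}\ge\alpha^2/2 .
$$

The density of the centered normal law with covariance $\mathrm{Id}-D$, relative to the standard one, has second moment $\det(\mathrm{Id}-D^2)^{-1/2}\le2$. By the Cauchy–Schwarz inequality, the same event for $Z$ has probability at least $\alpha^4/8$. Lemma A.1(a), applied to $\Xi$ and $[c_--\ell,c_+]$, gives $M\lesssim\ell$.

**Step (iv): the level can be lowered.** Let $\|\cdot\|$ be a norm that is nondecreasing in the absolute coordinates. We claim that, for $u\ge0$, $M>0$ and $0<v\le1$ with $uv\le2$,

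$$
\mathbb P\big\{\|(|Z|-u)_+\|\le M,\ \ \|1(|Z|>u-v)\|>CM/v\big\}\le Cv\sqrt L. \tag{D.4}
$$

Let $F(x)=\inf\{u'\in\mathbb R:\|(|x|-u')_+\|\le M\}$. This function is convex and 1-Lipschitz in the maximum norm. Put $Z^v=\sqrt{1-v^2}Z+vZ'$.

Given $Z$, each index with $|Z_j|>u-v$ has $|Z_j^v|\ge u+2v$ with probability at least an absolute constant $c_0$. Consider the indicator of the indices satisfying both conditions. Its norm is at most $\|1(|Z|>u-v)\|$. By Jensen's inequality, its conditional mean norm is at least $c_0$ times that value. Hence it is at least $c_0/2$ times that value with probability at least $c_0/2$.

It follows that the probability in (D.4) is at most $C\,\mathbb P\{F(Z)\le u,\ F(Z^v)\ge u+v\}$. Let $g=\min\{(F-u)_+/v,1\}$, and take gradients in $\xi$. The Hermite expansion gives
$$\mathbb E\{g(Z)-g(Z^v)\}^2\le2v^2\,\mathbb E|\nabla g|^2.$$
Since $F$ has nonnegative distributional Laplacian, integration by parts gives

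$$
v\,\mathbb E|\nabla g|^2=\mathbb E\langle\nabla g,\nabla F\rangle\le\mathbb E\,g\,\langle\xi,\nabla F\rangle\le\mathbb E\|Z\|_\infty\le C\sqrt L .
$$

This proves (D.4).

By Steps (i)–(iii), outside an event of probability $6\alpha$, the relation $T_k(Z)\in I$ implies

$$
\|Z\|_\infty\le\bar\lambda,\qquad\lambda_+-h\le Z_{(k)}\le\lambda_+,\qquad\sigma_{\lambda_++3h}\lesssim\ell,\qquad\nu_{\lambda_++3h}\le k .
$$

Apply (D.4) to $\|\cdot\|_R$ and to $\|\cdot\|_1$, with $u=\lambda_++3h$ and $v=5h$. Each application loses probability at most $\alpha$. We obtain (C.6) with $\lambda=\lambda_+-2h$. ∎

## Appendix E. Proof of useful lemmas in Appendix A

*Proof of Lemma A.1.* (a) The distribution function $F$ of $g(Z)$ is log-concave, and $F(t-2\ell)\le(1-\alpha)F(t)$. Hence $F(t-u)\le e^{-\alpha u/(2\ell)}$ for $u\ge2\ell$. Integrating this tail bound gives the claim.

(b) Averaging over permutations gives $N(x)\ge q^{-1}\|x\|_1$. Thus $N(Z)\le t$ forces at least half the $|Z_j|$ to be at most $2t$, and Markov's inequality gives $F_N(t)\le4t$. Rescaling the Gaussian integral gives $F_N(vt)\ge v^qF_N(t)$ for $0<v\le1$, which implies the second bound. ∎

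*Proof of Lemma A.2.* For $i\ne l$, we have
$$\mathbb E\zeta_i\zeta_l=\mathbb E(\zeta_i-\mathbb E_l\zeta_i)(\zeta_l-\mathbb E_i\zeta_l).$$
Apply $2xy\le x^2+y^2$, and note that $\mathbb E_l\zeta_i$ is the best mean square approximation of $\zeta_i$ not depending on $\omega_l$. ∎

*Proof of Lemma A.3.* Grouping terms by their largest index gives martingale differences. By Burkholder's inequality [2] and Minkowski's inequality, the $p$th moment norm of a sum of $n$ martingale differences is at most $p\sqrt n$ times the largest individual norm. Induct on $d$, conditioning on the variable with the largest index. ∎
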